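\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Op}{O_{\mathbf{P}}}
\newcommand{\op}{o_{\mathbf{P}}}
\newcommand{\tod}{\overset{\mathcal{D}}{\rightarrow}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\Large \textbf{Optimal estimation of the extreme value index under arbitrary random truncation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract}\medskip

\noindent The minimax rate for estimating an extreme value index of any sign from randomly right-truncated data is determined for every truncation distribution. One estimator adapts to the unknown truncation and second-order behavior, at an unavoidable iterated-logarithm cost, if and only if the value $-1$ is excluded from the range of the index. When the selection probability is regularly varying, an asymptotically normal and efficient estimator is constructed for every index other than $-1$, however strong the truncation, and is applied to extreme quantiles.

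\section{\textbf{Introduction}}

\noindent Consider two independent random variables $\mathbf X$ and $\mathbf Y$, with distribution functions (df's) $\F$ and $\G$, and suppose that the pair enters the records only if $\mathbf X\le \mathbf Y$. Reporting delays of insurance claims, incubation times and magnitudes in astronomical surveys are sampled in this way. The data $(X_i,Y_i)$, $1\le i\le n$, are independent copies of $(\mathbf X,\mathbf Y)$ conditioned on an event of probability $p:=\PP(\mathbf X\le\mathbf Y)>0$. We assume throughout that $\F$ is continuous and lies in a max-domain of attraction with extreme value index $\gamma\in\mathbb R$. In terms of $Q(t):=\F^{\leftarrow}(1-t)$, this means that, for some positive function $a$,
\begin{equation}\label{doa}
\lim_{s\downarrow0}\frac{Q(st)-Q(s)}{a(s)}=q_\gamma(t):=\frac{t^{-\gamma}-1}{\gamma},\qquad t>0
\end{equation}
(de Haan and Ferreira, 2006). All formulas are extended to $\gamma=0$ by continuity. The df $\G$ is unknown and arbitrary. It may have atoms, including one at $+\infty$. Its effect on the tail $\Fb:=1-\F$ is described by
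\[
g(t):=\PP(\mathbf Y\ge Q(t))=\PP(\Fb(\mathbf Y)\le t),\qquad 0<t<1,
\]
the probability that a value with tail probability $t$ is recorded. Indeed, $\Fb(X_i)$ has density $g/p$. Any nondecreasing right-continuous function from $(0,1)$ to $(0,1]$ can occur as $g$, and we call it a \emph{profile}. Positivity only says that no part of the tail is completely hidden.\medskip

\noindent Earlier work deals with the case where both tails are of Pareto type, with indices $\gamma_1=\gamma>0$ and $\gamma_2>0$. Then $g$ is regularly varying with index $\theta=\gamma_1/\gamma_2$. Gardes and Stupfler (2015) estimated $\gamma_1$ by combining the Hill estimators of the two observed margins; see also Benchaira, Meraghni and Necir (2015). Benchaira, Meraghni and Necir (2016a), which is our starting point, gave a Gaussian approximation to the tail product-limit process and deduced a Hill-type estimator. Worms and Worms (2016) studied a similar estimator with a nonrandom threshold. Kernel, bias-reduced and semiparametric versions are due to Benchaira, Meraghni and Necir (2016b), Haouas, Necir and Brahimi (2019) and Mancer, Necir and Benchaira (2024). The limit theorems for these product-limit type estimators need $\gamma_1<\gamma_2$, because their variances involve $\int_0^1t^{-\theta}dt$. Worms and Worms (2016) found this restriction seemingly unavoidable for their estimator, and they left the extension to $\gamma\ge0$ open. Under random censoring, all three domains of attraction have been covered since Einmahl, Fils-Villetard and Guillou (2008). Under random truncation we know of no such theory, and of no lower bound that would show how well the index can be estimated.\medskip

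\noindent This paper supplies both. We find the best possible rate for all real $\gamma$ and all profiles. We show that it can be reached, up to an iterated logarithm, without knowing the profile or the second-order exponent, unless $\gamma=-1$ is allowed, in which case a power of $n$ is lost. For a regularly varying profile with any index $\theta\ge0$ and for $\gamma\ne-1$, we prove that the smallest asymptotic variance obtainable from $k$ exceedances is
\[
k^{-1}(1+\theta)^2\max(1+\theta+\gamma,-\gamma)^2,
\]
and we give an estimator that attains it.\medskip

\noindent We do not try to estimate the mass beyond a high threshold nonparametrically, since most of it may be invisible. We fit it as an extra parameter. For a nonrandom truncation point this idea appears in Beirlant, Fraga Alves and Reynkens (2017), for $\gamma>-1/2$. We combine it with the classical fact that a risk set is a sample from $\F$ cut at a common point (Lynden-Bell, 1971; Efron and Petrosian, 1992), with ratios of spacings in the manner of Pickands (1975), with the selection rule of Goldenshluger and Lepski (2011), and with Le Cam's one-step method. The lower bounds build on the complete-data constructions of Hall and Welsh (1984), Drees (1998) and Carpentier and Kim (2015).\medskip

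\noindent Section \ref{sec2} contains the results for arbitrary truncation. Section \ref{sec3} treats efficiency and extreme quantiles, and Section \ref{sec4} compares asymptotic variances. The proofs are in Section \ref{sec5} and rely on two deterministic lemmas, proved in the Appendix.

\section{\textbf{Main results}}\label{sec2}

\noindent We measure the speed of convergence in \eqref{doa} by
\[
\omega(s):=\sup_{0<s'\le s}\ \inf_{a>0,\,b\in\mathbb R}\ \sup_{1/20\le t\le1}
\Big|\frac{Q(s't)-b}{a}-q_\gamma(t)\Big|,\qquad 0<s<1.
\]
Condition \eqref{doa} alone gives $\omega(s)\to0$ as $s\downarrow0$. Under the usual second-order condition with auxiliary function $A$, we have $\omega(s)=O(\sup_{t\ge1/s}|A(t)|)$; see Theorem 2.3.6 in de Haan and Ferreira (2006).\medskip

\noindent Let $C_n(y):=n^{-1}\sum_{i=1}^n\mathbf 1(X_i\le y\le Y_i)$ and, for an integer $m\ge1$,
\[
v_m:=\max\{Y_j:\ nC_n(Y_j)\ge m\}.
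\]
Keep the $m$ smallest indices $i$ with $X_i\le v_m\le Y_i$, and let $Z_1\ge\dots\ge Z_m$ be the corresponding $X_i$'s in decreasing order. For $x_1>\dots>x_6$ and small $\varepsilon\in\mathbb R^6$, put
\begin{gather*}
\Lambda(x):=\Big(\log\frac{x_1-x_2}{x_3-x_4},\ \log\frac{x_3-x_4}{x_5-x_6}\Big),\\
\Phi(\gamma,\kappa;\varepsilon):=\Lambda\big((q_\gamma(j+\kappa+\varepsilon_j))_{1\le j\le6}\big),
\qquad \Phi(\gamma,\kappa):=\Phi(\gamma,\kappa;0).
\end{gather*}
For $1\le k\le m/20$, our basic estimator is
\begin{equation}\label{basic}
(\wh\gamma_{k,m},\wh\kappa_{k,m})\in
\operatorname*{arg\,min}_{\gamma'\in\mathbb R,\ -1/2\le\kappa'\le3}
\big|\Lambda(Z_k,Z_{2k},\dots,Z_{6k})-\Phi(\gamma',\kappa')\big|.
\end{equation}
A minimizer exists by Lemma \ref{L1}. The second parameter represents the mass of $\F$ beyond $v_m$, in units of $k/m$. If the set defining $v_m$ is empty we put $v_m:=-\infty$, and any undefined estimator is set to $0$. For $\gamma\ne-1$, let $(c_1,\dots,c_6)$ be the first row of $(\partial\Phi/\partial(\gamma,\kappa))^{-1}\,\partial\Phi/\partial\varepsilon$ at $\varepsilon=0$, and let $\Sigma^2(\gamma,\kappa):=\sum_{i,j}c_ic_j\min(i,j)$. From now on, $\Gamma$ is a compact interval of positive length.

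\begin{theorem}\label{T1}
There exist $C_0,\epsilon_0>0$, depending only on $\Gamma$, with the following property. Let $\gamma\in\Gamma$, let $\G$ be arbitrary, and suppose that $s:=k/m\le1/20$ and $ng(s)\ge4m$. Then, for $x>0$ with $\omega(10s)+x\le\epsilon_0$,
\[
\PP\big(|\wh\gamma_{k,m}-\gamma|>C_0\{\omega(10s)+x\}\big)\le12e^{-kx^2/15}+e^{-m/4}.
\]
In particular, $\wh\gamma_{k,m}$ is consistent if $k\to\infty$ and $s\to0$. If moreover $\gamma\ne-1$ and $\sqrt k\,\omega(10s)\to0$, then
\[
\sqrt k\,(\wh\gamma_{k,m}-\gamma)/\Sigma(\wh\gamma_{k,m},\wh\kappa_{k,m})\tod\mathcal N(0,1).
\]
\end{theorem}

\noindent Fix $L>0$. For $\beta>0$ and a profile $g_0$, let $\mathcal P(\beta,g_0)$ be the class of all pairs $(\F,\G)$ such that
\[
\gamma\in\Gamma,\qquad \omega(s)\le Ls^\beta\quad\text{and}\quad g(s)\ge g_0(s)\quad\text{for }0<s<1.
\]
For large $n$, define $r_n(\beta,g_0):=s_n^\beta$ and $\wt r_n(\beta,g_0):=\wt s_n^{\,\beta}$, where
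\begin{align*}
s_n&:=\inf\{0<s<1/20:\ ns^{1+2\beta}g_0(s)\ge1\},\\
\wt s_n&:=\inf\{0<s<1/20:\ ns^{1+2\beta}g_0(s)\ge\log\log(1/s)\}.
\end{align*}
Both sequences tend to zero. Below, $\inf_{T_n}$ runs over all estimators.

\begin{theorem}\label{T2}
For every $\Gamma$, every $\beta>0$ and every profile $g_0$, the minimax rate on $\mathcal P(\beta,g_0)$ is $r_n=r_n(\beta,g_0)$. More precisely, for suitable $k=k_n$ and $m=m_n$,
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{\mathcal P(\beta,g_0)}\PP(|\wh\gamma_{k,m}-\gamma|>Cr_n)=0,
\]
whereas, for some $c>0$,
\[
\liminf_{n\to\infty}\inf_{T_n}\sup_{\mathcal P(\beta,g_0)}\PP(|T_n-\gamma|>cr_n)\ge1/4.
\]
The lower bound holds even if $\G$ is known.
\end{theorem}

\noindent The choice of $(k,m)$ in Theorem \ref{T2} uses $\beta$ and $g_0$. The next result says exactly when the data can make this choice.

\begin{theorem}\label{T3}
Let $0<\beta_0<\beta_1$.

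\noindent$(i)$ Suppose that $-1\notin\Gamma$ and let $0<\delta<1$. There is an estimator $\wh\gamma^{\,\mathrm{ad}}$, depending only on $\Gamma,L,\beta_0,\delta$, and a constant $C=C(\Gamma,L,\beta_0,\beta_1)$ such that, for every profile $g_0$,
\[
\limsup_{n\to\infty}\sup_{\beta_0\le\beta\le\beta_1}\sup_{\mathcal P(\beta,g_0)}
\PP\big(|\wh\gamma^{\,\mathrm{ad}}-\gamma|>C\wt r_n(\beta,g_0)\big)\le\delta.
\]
$(ii)$ For every profile $g_0$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\inf_{T_n}\sup_{\beta_0\le\beta\le\beta_1}\sup_{\mathcal P(\beta,g_0)}
\PP\big(|T_n-\gamma|>c\,\wt r_n(\beta,g_0)\big)\ge1/2.
\]
$(iii)$ Suppose that $-1\in\Gamma$. Then there exist $\theta,c>0$ such that
\[
\liminf_{n\to\infty}\inf_{T_n}\ \max_{(\beta,g_0)\in\{(\beta_0,1),\,(\beta_1,t^\theta)\}}\ \sup_{\mathcal P(\beta,g_0)}
\PP\big(|T_n-\gamma|>n^{c}\,\wt r_n(\beta,g_0)\big)\ge1/4.
\]
\end{theorem}

\begin{remark}
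For $g_0(t)=t^\theta$, with any $\theta\ge0$, we have
\[
r_n=n^{-\beta/(1+2\beta+\theta)}\quad\text{and}\quad \wt r_n\asymp(n/\log\log n)^{-\beta/(1+2\beta+\theta)}.
\]
Complete data correspond to $\theta=0$. We then recover the rate of Hall and Welsh (1984) and Drees (1998), and the adaptive rate found for $\gamma>0$ by Carpentier and Kim (2015) and Boucheron and Thomas (2015). A Pareto variable with index $\gamma_1$, truncated by a standard exponential one, has the profile $\exp(-t^{-\gamma_1})$. For this profile $r_n\asymp\wt r_n\asymp(\log n)^{-\beta/\gamma_1}$.
\end{remark}

\begin{remark}
The value $-1$ is exceptional because a uniform tail remains uniform when its top is cut off. For every other index, the shape of the visible part of the tail reveals how much mass lies beyond it.
\end{remark}

\section{\textbf{Efficient tail index estimation}}\label{sec3}

\noindent In this section we assume that, for some $\theta\ge0$,
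\begin{equation}\label{rv}
\lim_{s\downarrow0}g(st)/g(s)=t^\theta,\qquad t>0.
\end{equation}
This holds with $\theta=\gamma_1/\gamma_2$ for two tails with positive indices, or with negative indices and a common endpoint. It also holds for two exponential or two normal laws, and with $\theta=0$ whenever $\G$ has the larger endpoint. No second-order condition is imposed on $\G$.\medskip

\noindent Let $k\to\infty$ and $k/n\to0$, and define $\pi_k$ by $np^{-1}\int_0^{\pi_k}g(t)dt=k$. The threshold $u$ is either the order statistic $X_{n-k:n}$ or a nonrandom point with $\Fb(u)=\pi_k$. Put
\[
K:=\#\{i:X_i>u\},\qquad R(x):=\#\{i:X_i<u,\ Y_i\ge x\},\quad x\ge u.
\]
For $\vartheta=(\gamma,\log\sigma)$, let $z_\vartheta(x):=(1+\gamma(x-u)/\sigma)_+^{-1/\gamma}$, $x\ge u$, be the generalized Pareto survival function and $h_\vartheta$ its density. As functions of $z=z_\vartheta(x)$, the two components of $\partial_\vartheta\log h_\vartheta$ are
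\[
\phi_1(z)=-\frac{1+\log z+\phi_2(z)}{\gamma},\qquad \phi_2(z)=(1+\gamma)\frac{1-z^\gamma}{\gamma}-1.
\]
Write $\phi:=(\phi_1,\phi_2,1)^\top$ and $\phi_\vartheta:=\phi\circ z_\vartheta$. Fix a smooth nondecreasing function $w$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
\[
\tau:=1/\log K,\qquad w_\tau(z):=w(z/\tau),\qquad \varphi_\vartheta:=(w_\tau\phi)\circ z_\vartheta.
\]
We obtain a starting value $\wt\vartheta=(\wt\gamma,\log\wt\sigma)$ from \eqref{basic}. Let $k'$ and $m'$ be the largest powers of two not exceeding $K/(20\log K)$ and $R(u)/\log K$ respectively. Let $(\wt\gamma,\wt\kappa):=(\wh\gamma_{k',m'},\wh\kappa_{k',m'})$ and, with the $Z_j$'s attached to $m'$,
\[
\wt\sigma:=\frac{(Z_{k'}-Z_{2k'})(1+\wt\kappa)^{-\wt\gamma}}{q_{\wt\gamma}(1+\wt\kappa)-q_{\wt\gamma}(2+\wt\kappa)}+\wt\gamma\,(u-Z_{k'}).
\]
The intensity of the exceedances is close to $Rh_\vartheta\Fb(u)/\F(u)$. A scoring step for this intensity amounts to solving, for $b\in\mathbb R^3$, the linear system
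\begin{equation}\label{system}
\Big(\int_u^\infty\varphi_{\wt\vartheta}\,\phi_{\wt\vartheta}^\top\,R\,h_{\wt\vartheta}\,dx\Big)b=\sum_{i:X_i>u}\varphi_{\wt\vartheta}(X_i).
\end{equation}
Our estimators of the index, the scale and $\Fb(u)$ are
\[
\wh\gamma:=\wt\gamma+b_1/b_3,\qquad \wh\sigma:=\wt\sigma e^{b_2/b_3},\qquad \wh s:=b_3/(1+b_3).
\]
For Pareto-type tails one may impose $\sigma=\gamma u$, as Hill's estimator does. We then take $\wt\sigma:=\wt\gamma u$, replace $\phi$ by $(-(1+\log z)/\gamma,\,1)^\top$, solve \eqref{system} in $\mathbb R^2$ and set $\wh\gamma^\circ:=\wt\gamma+b_1/b_2$. In this case $\omega$ is replaced by
\[
\omega^\circ(s):=\sup_{0<s'\le s}\ \sup_{1/20\le t\le1}|t^\gamma Q(s't)/Q(s')-1|.
\]

\begin{theorem}\label{T4}
Assume \eqref{rv}. If $\gamma\ne-1$ and $\sqrt k\,\omega(2\pi_k)\to0$, then
\[
\sqrt k\,(\wh\gamma-\gamma)\tod\mathcal N(0,V),\qquad V:=(1+\theta)^2\max(1+\theta+\gamma,-\gamma)^2,
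\]
and $b_3R(u)/K\to1+\theta$ in probability. If $\gamma>0$ and $\sqrt k\,\omega^\circ(2\pi_k)\to0$, then
\[
\sqrt k\,(\wh\gamma^\circ-\gamma)\tod\mathcal N(0,V^\circ),\qquad V^\circ:=(1+\theta)^2\gamma^2.
\]
\end{theorem}

\noindent These variances cannot be improved, even if $\G$ is known and the tail model is exact above $u$.

\begin{theorem}\label{T5}
Let $\F$ be a generalized Pareto df with $\gamma\ne-1$, assume \eqref{rv} and take $u$ nonrandom. There are df's $\F_{n,\lambda}$, $\lambda\in\mathbb R$, with $\F_{n,0}=\F$, whose excesses over $u$ are exactly generalized Pareto with index $\gamma_{n,\lambda}:=\gamma+\lambda/\sqrt k$, and for which the following holds under $(\F_{n,\lambda},\G)$. For all estimators $T_n$ and every bounded continuous nondecreasing loss $\mathcal L\ge0$,
\[
\sup_{I\subset\mathbb R\ \mathrm{finite}}\ \liminf_{n\to\infty}\ \max_{\lambda\in I}\EE_{n,\lambda}\,\mathcal L\big(\sqrt k\,|T_n-\gamma_{n,\lambda}|\big)\ge\EE\,\mathcal L\big(|\mathcal N(0,V)|\big),
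\]
with equality for $T_n=\wh\gamma$. If $\F$ is a strict Pareto df, the same holds with strict Pareto tails above $u$ and with $(V^\circ,\wh\gamma^\circ)$ in place of $(V,\wh\gamma)$.
\end{theorem}

\begin{corollary}\label{C1}
Under the first set of assumptions of Theorem \ref{T4}, let $\alpha=\alpha_n$ satisfy $\alpha/\pi_k\to0$ and $\log(\pi_k/\alpha)=o(\sqrt k)$. Put $\wh Q(\alpha):=u+\wh\sigma q_{\wh\gamma}(\alpha/\wh s)$ and $\dot q_\gamma(t):=\int_t^1x^{-\gamma-1}\log(1/x)dx$. Then
\[
\frac{\sqrt k\,\{\wh Q(\alpha)-Q(\alpha)\}}{\wh\sigma\,\dot q_{\wh\gamma}(\alpha/\wh s)}\tod\mathcal N(0,W),
\]
where $W:=V$ for $\gamma\ge0$ and
\[
W:=\frac{(1+\theta+2\gamma)_+\,(1+\theta+\gamma)^4}{(1+\theta)(1+\gamma)^2}\qquad\text{for }\gamma<0.
\]
\end{corollary}

\begin{remark}
For complete data, $\theta=0$. Then $V^\circ$ is the variance of Hill's estimator and, for $\gamma>-1/2$, $V=(1+\gamma)^2$ is that of the maximum likelihood estimator (Smith, 1987). Truncation moves the boundary of the regular case from $-1/2$ to $-(1+\theta)/2$. Since $\theta$ is estimated consistently, we obtain confidence intervals for $\gamma$, and for $Q(\alpha)$ whenever $W>0$.
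\end{remark}

\section{\textbf{Numerical comparison}}\label{sec4}

\noindent Take two Pareto-type tails with $\theta=\gamma_1/\gamma_2<1$. The estimator of Benchaira et al.\ (2016a), based on the same $k$ order statistics, has asymptotic variance $V_{\mathrm{PL}}=\gamma_1^2(1+\theta^2)/\{(1+\theta)(1-\theta)^3\}$. Its efficiency is therefore
\[
V^\circ/V_{\mathrm{PL}}=(1-\theta^2)^3/(1+\theta^2),
\]
which is less than one for $\theta>0$ and tends to zero as $\theta\uparrow1$. Table \ref{tab} is computed from these formulas. Its first three columns correspond to the Burr models simulated in that paper, where $90\%$, $80\%$ and $70\%$ of the data are observed.

\begin{table}[h]\centering
\begin{tabular}{c|cccccc}\hline
$\theta$ & $1/9$ & $1/4$ & $3/7$ & $2/3$ & $1$ & $2$\\\hline
$V_{\mathrm{PL}}/\gamma_1^2$ & $1.30$ & $2.01$ & $4.44$ & $23.40$ & -- & --\\
$V^\circ/\gamma_1^2$ & $1.23$ & $1.56$ & $2.04$ & $2.78$ & $4$ & $9$\\\hline
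\end{tabular}\medskip
\caption{Asymptotic variances of the product-limit and efficient estimators.}\label{tab}
\end{table}

\noindent The delta method also gives the variance $V^\circ$ for the estimator of Gardes and Stupfler (2015), provided that $\gamma_2$ can be estimated with an error $\op(k^{-1/2})$. That proviso restricts the second-order behavior of $\G$, and $\wh\gamma^\circ$ does not need it.

\section{\textbf{Proofs}}\label{sec5}

\noindent The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Proof of Theorem \ref{T1}}

Given $Y_1,\dots,Y_n$, the $X_i$'s are independent, with df's $\F/\F(Y_i)$ on $(-\infty,Y_i]$. Let $y$ be one of the $Y_j$'s. The event $\{v_m=y\}$ and the set $\{i:X_i\le y\le Y_i\}$ are determined by the variables $\max(X_i,y)$. Given these variables, the $X_i$'s indexed by that set are independent with df $\F/\F(y)$. Put $\varrho_m:=\Fb(v_m)$. On $\{v_m>-\infty\}$ we thus have $Z_j=Q(\varrho_m+(1-\varrho_m)U_{j:m})$ where, given $v_m$, the $U_{j:m}$ are uniform order statistics. Hence
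\begin{equation}\label{rep}
Z_{jk}=Q\big((1-\varrho_m)s\,(j+\kappa+\varepsilon_j)\big),\qquad
\kappa=\kappa_{k,m}:=\frac{\varrho_m}{(1-\varrho_m)s},
\end{equation}
with $\varepsilon_j:=U_{jk:m}/s-j$. Let $\varepsilon_{k,m}:=\max_{j\le6}|\varepsilon_j|$. Bernstein's inequality, applied to binomial variables with means $k(j\pm x)\le7k$, gives
\begin{equation}\label{eps}
\PP(\varepsilon_{k,m}>x\mid v_m)\le12e^{-kx^2/15},\qquad0<x\le1.
\end{equation}
Next, $nC_n(y)\ge m$ implies $v_m\ge y$, as we see by moving $y$ up to the nearest $Y_j$. Moreover, $nC_n(Q(t))$ is binomial with mean $n(1-t)g(t)/p$. By Chernoff's bound,
\begin{equation}\label{anchor}
\PP(\varrho_m>t)\le e^{-m/4}\qquad\text{if }t\le1/2\text{ and }ng(t)\ge4m.
\end{equation}

Suppose that $\kappa\le3$ and $\omega(10s)+\varepsilon_{k,m}\le\epsilon_0$, where $\epsilon_0<1/2$ is small. The arguments of $Q$ in \eqref{rep} lie in $[s'/20,s']$, with $s'=10(1-\varrho_m)s$. Since $q_\gamma(t/10)$ is an increasing affine function of $q_\gamma(t)$, the definition of $\omega$ shows that $(Z_{jk})_j$ agrees with $(q_\gamma(j+\kappa+\varepsilon_j))_j$ up to an increasing affine map and an error $O(\omega(10s))$. The function $\Lambda$ is invariant under such maps and is Lipschitz near these points, uniformly for $\gamma\in\Gamma$. Therefore
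\begin{equation}\label{Lam}
\Lambda(Z_k,\dots,Z_{6k})=\Phi(\gamma,\kappa;\varepsilon)+O(\omega(10s))=\Phi(\gamma,\kappa)+O(\omega(10s)+\varepsilon_{k,m}).
\end{equation}
By \eqref{basic}, $\Phi(\wh\gamma_{k,m},\wh\kappa_{k,m})$ differs from $\Phi(\gamma,\kappa)$ by at most twice the last error. Lemma \ref{L1} then gives the deterministic bound
\begin{equation}\label{det}
|\wh\gamma_{k,m}-\gamma|+|1+\gamma|\,|\wh\kappa_{k,m}-\kappa_{k,m}|\le C_0\{\omega(10s)+\varepsilon_{k,m}\}.
\end{equation}
As $\varrho_m\le s$ implies $0\le\kappa\le2$, the inequality of the theorem follows from \eqref{eps}, \eqref{anchor} and \eqref{det}.

If $\gamma\ne-1$, Lemma \ref{L1} shows that $\partial\Phi/\partial(\gamma,\kappa)$ is invertible and that $\Phi$ is one-to-one away from $\gamma'=-1$. Apply the inverse function theorem, uniformly over the compact set $0\le\kappa\le2$. With probability tending to one the minimum in \eqref{basic} is zero, and \eqref{Lam} yields
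\[
\wh\gamma_{k,m}-\gamma=\sum_{j=1}^6c_j(\gamma,\kappa)\varepsilon_j+\Op(\omega(10s)+1/k).
\]
The vector $\sqrt k\,\varepsilon$ is independent of $\kappa$ and, since $s\to0$, asymptotically normal with covariances $\min(i,j)$. The function $\Sigma$ is continuous, and it is positive because $\partial\Phi/\partial\varepsilon$ has rank two. Together with \eqref{det}, this proves the last assertion.\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

For the upper bound, take $m:=\lfloor(2s_n)^{-1-2\beta}/4\rfloor$ and $k:=\lceil2s_nm\rceil$. Then $k/m\sim2s_n$, $k\asymp r_n^{-2}$ and $ng(k/m)\ge ng_0(2s_n)\ge4m$, so that Theorem \ref{T1} applies.

For the lower bound, fix $\gamma_0\ne0$ in the interior of $\Gamma$. Let $\F_0$ be the df with $Q=q_{\gamma_0}$. Let $\G$ be the law of $q_{\gamma_0}(\xi)$, where $\xi\in[0,1]$ has df $g_0$. The pair $(\F_0,\G)$ has $\omega=0$ and profile $g_0$. For $0<s<1$ and $|\epsilon|\le1/2$, let $\F_{s,\epsilon}$ be the df with $Q=q_{\gamma_0}\circ\chi$, where
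\begin{equation}\label{chi}
\chi(t):=s(t/s)^{1-\epsilon}\ \text{ for }t<s,\qquad\chi(t):=t\ \text{ for }t\ge s.
\end{equation}
Its index is $\gamma=(1-\epsilon)\gamma_0$. For $1/20\le t\le1$ we have
\[
\chi(s')^{\gamma_0}\{Q(s't)-Q(s')\}=q_{\gamma_0}(t^{1-\epsilon'}),
\]
for some $\epsilon'=\epsilon'(s',t)$ between $0$ and $\epsilon$. If $s'\le s$, then $\epsilon'=\epsilon$ and the right-hand side equals $(1-\epsilon)q_\gamma(t)$. Hence
\begin{equation}\label{omega}
\omega(s')\le C|\epsilon|\,\mathbf 1(s'>s).
\end{equation}
For $\epsilon>0$, the profile of $(\F_{s,\epsilon},\G)$ is $g_0\circ\chi\ge g_0$. This pair therefore belongs to $\mathcal P(\beta,g_0)$ if $0<\epsilon\le cs^\beta$ with $c$ small.

Let $P_0$ and $P_{s,\epsilon}$ be the laws of one observation under the two pairs, and let $p_0:=\int_0^1g_0$. In terms of $t=\Fb_0(x)$, the density $f=d\F_{s,\epsilon}/d\F_0$ equals $(1-\epsilon)^{-1}(t/s)^{\epsilon/(1-\epsilon)}$ for $t<s$ and $1$ otherwise. We have $dP_{s,\epsilon}/dP_0=f/P_0f$, with $P_0f=p_0^{-1}\int_0^1g_0\circ\chi\ge1$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence, we get
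\begin{equation}\label{KL}
\mathrm{KL}(P_{s,\epsilon}^n,P_0^n)\le\frac n{p_0}\int_0^s(f-1)^2g_0\,dt\le\frac{4}{p_0}\,n\epsilon^2sg_0(s).
\end{equation}
Take $s=s_n/2$ and $\epsilon=cs^\beta$. The right-hand side is at most $4c^2/p_0$, which is less than $1/2$ for small $c$. By Pinsker's inequality, the total variation distance is at most $1/2$. Under one of the two laws, any estimator thus errs by at least $|\gamma_0|\epsilon/2\asymp r_n$ with probability at least $1/4$.\hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

$(i)$ Let $\epsilon_1:=\frac12\min\{\epsilon_0,\mathrm{dist}(-1,\Gamma)/(4C_0)\}$, and let $\bar s\le1/32$ be a power of two with $L(10\bar s)^{\beta_0}\le\epsilon_1$. Let $z^*$ be the variable $Z_{\lceil\bar sm_0/2\rceil}$ attached to $m_0:=\lceil\sqrt n\rceil$. For a pair $a=(k,m)$ of powers of two, write
\[
s_a:=k/m,\qquad\Delta_a:=\sqrt{60\,k^{-1}\log(\delta^{-1}\log_2m)}.
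\]
Call $a$ a \emph{candidate} if $s_a\le\bar s$ and $\Delta_a\le\epsilon_1$. Call a candidate \emph{admissible} if $v_m\ge z^*$ and $\wh\kappa_{k',m}\le3/4$ for every power of two $k'\in[k,\bar sm]$. We define $\wh\gamma^{\,\mathrm{ad}}:=\wh\gamma_{\wh a}$, where $\wh a$ minimizes, over the admissible pairs,
\[
\mathrm{crit}(a):=C_0\Delta_a+\max_{a'\text{ admissible},\ s_{a'}\le s_a}\big(|\wh\gamma_a-\wh\gamma_{a'}|-C_0\Delta_{a'}\big)_+.
\]

By \eqref{anchor} and the representation of the $Z_j$'s, $\Fb(z^*)\to\bar s/2$ in probability, uniformly over all pairs with $g\ge g_0$. Let $\mathcal E$ be the event that $\bar s/4<\Fb(z^*)\le\bar s$ and that $\varepsilon_a\le\Delta_a$ for all candidates with $v_m>-\infty$. There are at most $i$ candidates with $m=2^i$, and necessarily $i\ge5$. So \eqref{eps} gives
\[
\PP(\mathcal E^c)\le\sum_{i\ge5}12i(\delta/i)^4+o(1)\le\delta+o(1).
\]
We now work on $\mathcal E$. By \eqref{det}, every candidate with $\kappa_a\le2$ satisfies
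\begin{equation}\label{good}
|\wh\kappa_a-\kappa_a|\le1/4,\qquad|\wh\gamma_a-\gamma|\le C_0\{\omega(10s_a)+\Delta_a\}.
\end{equation}
Let $(k,m)$ be admissible. Since $v_m\ge z^*$, we have $\varrho_m\le\bar s$, so that $\kappa_{\bar sm,m}\le2$. If $k\le k'\le\bar sm$ and $\kappa_{k',m}\le2$, then \eqref{good} and admissibility give $\kappa_{k',m}\le1$, that is, $\kappa_{k'/2,m}\le2$. By induction, \eqref{good} holds for all admissible pairs. It follows that $\mathrm{crit}(a)\le2C_0\{\omega(10s_a)+\Delta_a\}$. Any two admissible pairs satisfy $|\wh\gamma_a-\wh\gamma_{a'}|\le\mathrm{crit}(a)+\mathrm{crit}(a')$. Consequently
\begin{equation}\label{oracle}
|\wh\gamma^{\,\mathrm{ad}}-\gamma|\le5C_0\min_{a\text{ admissible}}\{\omega(10s_a)+\Delta_a\}.
\end{equation}
Conversely, a candidate with $\varrho_m\le s_a/4$ is admissible. Indeed, $v_m>z^*$ and $\kappa_{k',m}\le1/2$ for all $k'\ge k$, so that \eqref{good} applies.

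Let $s$ be the power of two in $[8\wt s_n,16\wt s_n)$, let $m$ be the largest power of two with $4m\le(s/4)^{-1-2\beta}\log\log(4/s)$, and let $a:=(sm,m)$. Then $ng(s/4)\ge4m$, so that $\varrho_m\le s/4$ with probability tending to one, by \eqref{anchor}. Also $sm\asymp s^{-2\beta}\log\log(1/s)$ and $\log\log m\sim\log\log(1/s)$. Hence $\Delta_a\le Cs^\beta$ and $a$ is a candidate for large $n$. These bounds are uniform in $\beta\in[\beta_0,\beta_1]$, and \eqref{oracle} proves $(i)$.\medskip

\noindent$(ii)$ The function $\beta\mapsto\wt s_n(\beta)$ is nondecreasing. On the other hand, $\wt s_n(\beta)^{1+2\beta}$ is nonincreasing on $[\beta_0,\beta_1]$ for large $n$. Indeed, if $s$ satisfies the inequality defining $\wt s_n(\beta)$ and $\beta'>\beta$, then the larger number $s^{(1+2\beta)/(1+2\beta')}$ satisfies the one defining $\wt s_n(\beta')$. Thus $\log(1/\wt r_n)$ is the product of $\beta/(1+2\beta)$ and a nondecreasing function of $\beta$ that is at least $\ell_n:=\log(1/\wt s_n(\beta_0))\to\infty$.

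Choose $N\asymp\ell_n$ increasing points $\beta^{(j)}\in[\beta_0,\beta_1]$ at which the values of $\beta/(1+2\beta)$ are $2/\ell_n$ apart. Put $\epsilon_j:=c\,\wt r_n(\beta^{(j)},g_0)$ and $s^{(j)}:=\wt s_n(\beta^{(j)})/2$. Then $\epsilon_{j+1}\le e^{-2}\epsilon_j$, so the intervals with centers $(1-\epsilon_j)\gamma_0$ and radii $|\gamma_0|\epsilon_j/2$ are disjoint. For small $c$, the pair $(\F_{s^{(j)},\epsilon_j},\G)$ of the previous proof lies in $\mathcal P(\beta^{(j)},g_0)$. By \eqref{KL}, its divergence from $P_0^n$ is at most $Cc^2\log(\ell_n+1)\le\frac14\log N$. By Fano's inequality, any estimator misses the correct interval with average probability at least $1-(\frac14\log N+\log2)/\log N$, which tends to $3/4$.\medskip

\noindent$(iii)$ Let $\varrho:=(4n)^{-1/(1+\theta)}$, and define $s$ by $s^{1+\beta_0}=\varrho^{1+\beta_1}$. Let $\epsilon:=\pm cs^{\beta_0}$, with the sign chosen so that $-1+\epsilon\in\Gamma$. Let $\F^{(0)}$ be the df $\F_{s,\epsilon}$ of \eqref{chi} with $\gamma_0=-1$. It is supported on $[0,1]$ and has index $-1+\epsilon$. Let $\F^{(1)}$ be the mixture of $\F^{(0)}$, with weight $1-\varrho$, and of the uniform law on $[1,1/(1-\varrho)]$, with weight $\varrho$. It has index $-1$. Since $|\chi(t)-t|\le|\epsilon|s$, its tail quantile function satisfies
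\[
\big|Q^{(1)}(t)-(1-t)/(1-\varrho)\big|\le|\epsilon|s\,\mathbf 1(t>\varrho).
\]
Hence, for $\F^{(1)}$,
\[
\omega(s')\le(|\epsilon|s/\varrho)\mathbf 1(s'>\varrho)=c\varrho^{\beta_1}\mathbf 1(s'>\varrho).
\]
Let $\G$ be the law of $Q^{(1)}(\min(\xi,\varrho))$, where $\xi$ has df $t^\theta$. Then $\mathbf Y\ge1$. For small $c$, the last display and \eqref{omega} show that
\[
(\F^{(0)},\G)\in\mathcal P(\beta_0,1)\qquad\text{and}\qquad(\F^{(1)},\G)\in\mathcal P(\beta_1,t^\theta).
\]
Under the second pair, an observation has $X>1$ with probability at most $\varrho^{1+\theta}/(1-\varrho)\le1/(2n)$. Given $X\le1$, it has exactly the same law as under the first pair. The two samples are therefore at total variation distance at most $1/2$. Under one of the pairs, any estimator errs by at least $|\epsilon|/2$ with probability at least $1/4$.

Finally, $|\epsilon|\asymp n^{-\iota}$ with $\iota:=\beta_0(1+\beta_1)/\{(1+\beta_0)(1+\theta)\}$. Because $\beta_0(1+\beta_1)/(1+\beta_0)<\beta_1$, for large $\theta$ the exponent $\iota$ is smaller than both $\beta_0/(1+2\beta_0)$ and $\beta_1/(1+2\beta_1+\theta)$. These are the exponents of the two rates $\wt r_n$.\hfill$\square$

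\subsection{Proof of Theorem \ref{T4}}

\emph{Step 1: two independent samples.} Put $s:=\Fb(u)$ and $H(s):=p^{-1}\int_0^sg$. For both choices of $u$, the ratios $K/k$ and $nH(s)/k$ are $1+\Op(k^{-1/2})$. Since $H$ is convex, $s/\pi_k\to1$ in probability. Except in Step 2, we condition on $u$ and on the sets $\{i:X_i>u\}$ and $\{i:X_i<u\}$. The two sets then index independent i.i.d.\ samples. In the first one, $t_i:=\Fb(X_i)/s$ has the nondecreasing density $\nu(t):=sg(st)/(pH(s))$ on $(0,1)$. By Karamata's theorem and Potter's bounds (de Haan and Ferreira, 2006, Appendix B.1),
\begin{equation}\label{nu}
\nu(t)\to\nu_\theta(t):=(1+\theta)t^\theta,\qquad\nu(t)\le Ct^{\theta'},
\end{equation}
for $\theta'=0$ and for any $0<\theta'<\theta$. If $n'$ is the size of the second sample, then
\[
\EE R(x)=\mu\,\frac{s\,\PP(\mathbf Y\ge x)}{pH(s)},\qquad\mu:=\frac{n'(1-s)H(s)}{s(1-H(s))}.
\]
It follows that
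\begin{equation}\label{mu}
K/\mu=\frac s{1-s}\{1+\Op(k^{-1/2})\},\qquad R(u)/\mu=1+\theta+\op(1).
\end{equation}
In particular $\mu/k\to\infty$.

Choose $\omega_n>\omega(2\pi_k)$ with $\sqrt k\,\omega_n\to0$. Let $\sigma$ be given by Lemma \ref{L2}$(ii)$ with $d=\tau/8$, and put $\vartheta:=(\gamma,\log\sigma)$. Define the nondecreasing functions
\[
z(t):=z_\vartheta(Q(st)),\qquad\nu^*(z):=\mu^{-1}\EE R(u+\sigma q_\gamma(z)).
\]
Then $\nu^*\le C$ and, for $\tau/8\le t<1$,
\begin{equation}\label{z}
t/2\le z(t)\le2t,\qquad|z(t)-t|\le C\omega_nt^{3/4},\qquad\nu^*(z(t))=\nu(t).
\end{equation}

\noindent\emph{Step 2: the starting value.} By \eqref{mu}, with probability tending to one $(k',m')$ is one of at most four nonrandom pairs. For each of them, $s':=k'/m'$ satisfies $s'\asymp\pi_k$, $s'\le\pi_k/9$ and $ng(s')/m'\to\infty$. Let $\delta_k:=\sqrt{k^{-1}\log k}$ and $\kappa:=\kappa_{k',m'}$. By \eqref{eps}--\eqref{det}, $\kappa\le20/19$ with probability tending to one, and $\wt\gamma-\gamma$, $\wt\kappa-\kappa$ and $\varepsilon_{k',m'}$ are $\Op(\delta_k)$. From \eqref{rep} and \eqref{z},
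\[
(Z_{jk'}-u)/\sigma=q_\gamma(y(j+\kappa))+\Op(\delta_k),\qquad j=1,2,
\]
where $y:=(1-\varrho_{m'})s'/s\asymp1$. Substitution gives
\[
\wt\sigma/\sigma=\{y(1+\kappa)\}^{-\gamma}-\gamma q_\gamma(y(1+\kappa))+\Op(\delta_k)=1+\Op(\delta_k).
\]
Thus $\wt\vartheta-\vartheta=\Op(\delta_k)$.\medskip

\noindent\emph{Step 3: the estimating equation.} For $f\in C^1[0,1]$ vanishing on $[0,\tau/2]$, let
\[
\mathbb Mf:=\frac1K\sum_{i:X_i>u}f(z(t_i))-\frac1\mu\int_0^1f(z)R(u+\sigma q_\gamma(z))\,dz.
\]
By \eqref{z}, $\EE\mathbb Mf=\int_0^1\{(f\nu^*)(z(t))-(f\nu^*)(t)\}dt$. A given $z\ge\tau/2$ lies between $t$ and $z(t)$ only if $|t-z|\le C\omega_nz^{3/4}$. Fubini's theorem and an integration by parts in $\int z^{3/4}|f|d\nu^*$ yield
\[
|\EE\mathbb Mf|\le C\omega_n\int z^{3/4}|d(f\nu^*)|\le C\omega_n\Big\{|f(1)|+\int_0^1z^{-1/4}(|f|+z|f'|)\nu^*dz\Big\}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{bias}
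|\EE\mathbb Mf|\le C\omega_n\|f\|_*,\qquad\|f\|_*^2:=f(1)^2+\int_0^1(f^2+z^2f'^2)\nu^*dz.
\end{equation}
The second term of $\mathbb Mf$ is a sum over the second sample. Applying Cauchy--Schwarz to each summand shows that its variance is at most $\mu^{-1}\|f\|_*^2$. Since $R$ is binomial, we also have
\begin{equation}\label{R}
\int_0^1|\mu^{-1}R(u+\sigma q_\gamma(z))-\nu^*(z)|\,dz=\Op(\mu^{-1/2}).
\end{equation}
Combining \eqref{bias} and \eqref{R} with the Kolmogorov--Smirnov bound for the first sample, we obtain
\begin{equation}\label{unif}
\sup\{|\mathbb Mf|:\ \|f'\|_\infty\le1\}=\Op(k^{-1/2}).
\end{equation}

\noindent\emph{Step 4: linearization.} Regard all functions of $x$ as functions of $z=z_\vartheta(x)$. Suppose that $z\ge\tau/2$ and that $\vartheta'=(\gamma',\log\sigma')$ is within $k^{-1/3}$ of $\vartheta$. Then $y:=(x-u)/\sigma'\le\tau^{-C}$ and $1+\gamma'y\ge\tau^C$. From $\log z_{\vartheta'}=-\int_0^y(1+\gamma't)^{-1}dt$, we see that $z_{\vartheta'}$, $\phi_{\vartheta'}$, $\varphi_{\vartheta'}$ and $(h_{\vartheta'}/h_\vartheta)^{\pm1}$ are bounded on this set by $\log^Ck$, together with their derivatives in $(z,\vartheta')$ of order at most two. In particular, $\varphi_{\wt\vartheta}$ vanishes for $z\le\tau/2$ with probability tending to one. Put $D:=(\vartheta-\wt\vartheta,1)\in\mathbb R^3$. Uniformly on $z\ge\tau/2$,
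\[
h_\vartheta/h_{\wt\vartheta}=\phi_{\wt\vartheta}^\top D+\Op(k^{-1}\log^Ck).
\]
Let $\mu\wh J$ be the matrix in \eqref{system}. Dividing that system by $K$ and using the last display and \eqref{unif}, we get
\[
\wh J(\mu b/K-D)=\mathbb M\varphi_{\wt\vartheta}+\Op(k^{-1}\log^Ck)=\mathbb M(w_\tau\phi)+\Op(k^{-1}\log^Ck).
\]
Let $J:=\int_0^1w_\tau\phi\phi^\top\nu\,dt$. The Fubini argument of Step 3 gives $\int_\tau^1|\nu^*-\nu|\le C\omega_n$. With \eqref{R} and Step 2, this shows that $\wh J-J=\Op(k^{-1/2}\log^Ck)$.

Since $\gamma\ne-1$, the components of $\phi$ form a basis of the space $\mathcal S$ spanned by $1$, $\log t$ and $t^\gamma$ (with $\log^2t$ in place of $t^\gamma$ if $\gamma=0$). So, by \eqref{nu}, $J^{-1}$ is bounded. We conclude that
\begin{equation}\label{lin}
\mu b/K=D+J^{-1}\mathbb M(w_\tau\phi)+\op(k^{-1/2}).
\end{equation}

\noindent\emph{Step 5: the main term.} Fix $e\in\mathbb R^3$, and let $\psi_n:=e^\top J^{-1}\phi\in\mathcal S$ and $f:=w_\tau\psi_n$. Note that $\int w_\tau\psi_n^2\nu=e^\top J^{-1}e\le C$. We claim that $\|f\|_*\le C$. The space $\mathcal S$ is finite-dimensional and invariant under dilations. By equivalence of norms,
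\[
\sup_{x\le t\le2x}\{\psi^2+t^2\psi'^2\}\le\frac Cx\int_{4x}^{8x}\psi^2dt,\qquad\psi\in\mathcal S,\ x>0.
\]
For $\tau\le x\le1/8$ we have $\nu^*(2x)\le\nu(4x)$ by \eqref{z}, and $w_\tau=1$ on $[4x,8x]$. Hence
\[
\int_x^{2x}(f^2+z^2f'^2)\nu^*dz\le C\int_{4x}^{8x}w_\tau\psi_n^2\nu\,dt.
\]
Summing over $x=2^j\tau\le1/8$ proves the claim, because $f$ and $f'$ are bounded on $[1/8,1]$.

By Step 3, the mean of $\mathbb Mf$ and the fluctuation of its second term are now $\op(k^{-1/2})$. Moreover, $|f(z(t))-f(t)|\le\omega_n\log^Ck\to0$ uniformly. Therefore
\begin{equation}\label{main}
\mathbb Mf=\frac1K\sum_{i:X_i>u}\Big\{f(t_i)-\int f\nu\Big\}+\op(k^{-1/2})=\Op(k^{-1/2}).
\end{equation}
With $e=(0,0,1)$, \eqref{lin} gives $\mu b_3/K=1+\Op(k^{-1/2})$. By \eqref{mu},
\begin{equation}\label{shat}
\wh s/s=1+\Op(k^{-1/2}),\qquad b_3R(u)/K=1+\theta+\op(1).
\end{equation}

\noindent\emph{Step 6: the limit.} Let $e=(e_1,e_2,0)$. Write $\eta:=1+\theta$, $S_1:=-\log t$ and $S_2:=(1-t^\gamma)/\gamma$, so that
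\[
\gamma\phi_1+\phi_2=S_1-1,\qquad\phi_2=(1+\gamma)S_2-1.
\]
The function $\psi_n$ is the element of $\mathcal S$ determined by $\int w_\tau\psi_n\phi\,\nu=e$.

Suppose first that $\eta+2\gamma>0$. Use \eqref{nu} with $1+\theta'+2\gamma>0$. By dominated convergence, $J\to J_\infty:=\int\phi\phi^\top\nu_\theta$ and $\int(f-\psi)^2\nu\to0$, where $\psi:=e^\top J_\infty^{-1}\phi$.

Suppose next that $\eta+2\gamma\le0$. The norm $N_n$ of $t^\gamma$ in $L^2(w_\tau\nu)$ tends to infinity by Fatou's lemma. The unit vector $t^\gamma/N_n$ tends to zero uniformly on each interval $[x,1]$. By Cauchy--Schwarz on $(0,x)$, it is asymptotically orthogonal to $1$ and $S_1$. So the Gram matrix of $(1,S_1,t^\gamma/N_n)$ has an invertible block-diagonal limit. The inner products of $\psi_n$ with these three functions are $0$, $\gamma e_1+e_2$ and $O(1/N_n)$. Hence $\int(f-\psi)^2\nu\to0$ again, this time with
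\begin{equation}\label{psi}
\psi:=(\gamma e_1+e_2)\,\eta^2(S_1-1/\eta).
\end{equation}

In both cases $\int\psi\nu_\theta=0$. Let $\wh\vartheta:=(\wh\gamma,\log\wh\sigma)$. From \eqref{lin} and \eqref{main},
\begin{equation}\label{AL}
\sqrt k\,(e_1,e_2)\cdot(\wh\vartheta-\vartheta)=\frac1{\sqrt k}\sum_{i:X_i>u}\Big\{\psi(t_i)-\int\psi\nu\Big\}+\op(1).
\end{equation}
Lindeberg's condition follows from \eqref{nu}, so the limit is $\mathcal N(0,\int\psi^2\nu_\theta)$.

In the second case, the variance is $(\gamma e_1+e_2)^2\eta^2$. In the first case, $S_1$ is exponential with rate $\eta$ under $\nu_\theta$, whence
\begin{gather*}
\mathrm{Var}\,S_1=\frac1{\eta^2},\qquad\mathrm{Var}\,S_2=\frac{\eta}{(\eta+2\gamma)(\eta+\gamma)^2},\\
\mathrm{Cov}(S_1,S_2)=\frac1{(\eta+\gamma)^2},\qquad1-\mathrm{Corr}^2(S_1,S_2)=\frac{\gamma^2}{(\eta+\gamma)^2}.
\end{gather*}
For $\gamma\ne0$, $\psi$ is the centered linear combination of $S_1$ and $S_2$ whose covariances with them are $\gamma e_1+e_2$ and $e_2/(1+\gamma)$. For $(e_1,e_2)=(1,0)$ its variance is $\eta^2(\eta+\gamma)^2$, and this extends to $\gamma=0$ by continuity of $J_\infty$. For $(e_1,e_2)=(1,-\gamma)$ and $\gamma\neq0$, its variance is
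\begin{equation}\label{W}
(\eta+2\gamma)(\eta+\gamma)^4/\{\eta(1+\gamma)^2\}.
\end{equation}
The choice $(1,0)$ gives $V$ in both cases.

It remains to treat $\wh\gamma^\circ$. We have $\omega\le C\omega^\circ$, and iterating the definition of $\omega^\circ$ gives $|\log(t^\gamma Q(st)/u)|\le C\omega^\circ(s)\log(e/t)$. So \eqref{z} holds with $\sigma=\gamma u$ and any $\omega_n\ge\omega^\circ(2\pi_k)$. Steps 2 to 5 apply without change to the one-parameter family, with $\mathcal S$ spanned by $1$ and $\log t$. Dominated convergence gives \eqref{AL} for $\sqrt k(\wh\gamma^\circ-\gamma)$, with $\psi=\gamma\eta^2(S_1-1/\eta)$, whose variance is $V^\circ$.\hfill$\square$

\subsection{Proof of Theorem \ref{T5}}

Now $z(t)=t$, with $\sigma$ the exact scale of the excesses. Let $\psi$ be the function in \eqref{AL} for $(e_1,e_2)=(1,0)$. We can write
\[
\psi/V=\phi_1+\zeta\phi_2+\zeta'.
\]
If $\eta+2\gamma>0$, this is because $(J_\infty^{-1})_{11}=V$. Otherwise it follows from \eqref{psi}, and $\zeta=1/\gamma$. In the strict Pareto case, too, it holds with $\zeta=1/\gamma$ and with $V^\circ$ in place of $V$.

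Put $\epsilon:=\lambda/\sqrt k$. Let $h^\epsilon$ be the generalized Pareto density above $u$ with index $\gamma+\epsilon$ and scale $\sigma(1+\zeta\epsilon)$, multiplied by $1+\zeta'\epsilon$. Let $\mathbf f_\epsilon$ be equal to the density of $\F$ below $u$ and to $sh^\epsilon$ above $u$. We let $\F_{n,\lambda}$ have density proportional to $\mathbf f_\epsilon$. When $\zeta=1/\gamma$, the ratio of scale to index does not vary, so strict Pareto tails are preserved.

Take $\theta'$ as in \eqref{nu}, with $1+\theta'+2\gamma>0$ if $\eta+2\gamma>0$. With the convention $0^0=1$, we claim that
\begin{equation}\label{dqm}
\int_u^\infty\Big\{\sqrt{h^\epsilon}-\sqrt{h^0}-\frac{\epsilon}{2V}\psi(z_\vartheta)\sqrt{h^0}\Big\}^2z_\vartheta^{\theta'}dx=o(\epsilon^2).
\end{equation}
The integral does not depend on $(u,\sigma)$, so we may take $\sigma=1$. If $\gamma\ge0$, or if $\zeta=1/\gamma$ (an exponential family), the root density is continuously differentiable in $\epsilon$ and the Fisher information is finite and continuous. These conditions imply differentiability in quadratic mean (van der Vaart, 1998, Lemma 7.6), and hence \eqref{dqm}.

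In the remaining case, $-\eta/2<\gamma<0$. Let $y$ be the endpoint of $h^0$ minus $x$, and let $\iota:=(1+\theta')/|\gamma|>2$. Then $h^\epsilon$ is a multiple of $(y+y_\epsilon)_+^{1/|\gamma+\epsilon|-1}$. The multiplier and $y_\epsilon$ are smooth in $\epsilon$, and $y_0=0$. On $\{y\le C|\epsilon|\}$, each of the three terms in \eqref{dqm} contributes $O(|\epsilon|^\iota)=o(\epsilon^2)$. On $\{y>C|\epsilon|\}$, with $C$ large, the integrand divided by $\epsilon^2$ tends to zero pointwise. By the mean value theorem it is dominated by a multiple of $y^{\iota-3}$, which is integrable. This proves \eqref{dqm}.

With respect to $\mathbf 1(x\le y)\,dx\,d\G(y)$, an observation has a root density proportional to $\rho_\epsilon:=\sqrt{\mathbf f_\epsilon(x)/p}$. Put
\[
l_n(x):=(\lambda/V)\sqrt{n/k}\ \psi(z_\vartheta(x))\mathbf 1(x>u).
\]
By \eqref{nu}, $ns\,\PP(\mathbf Y\ge x)/p\le Ck\,z_\vartheta(x)^{\theta'}$ for $x>u$. So \eqref{dqm} gives
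\[
\big\|\sqrt n(\rho_\epsilon-\rho_0)-\tfrac12l_n\rho_0\big\|_2\to0.
\]
Furthermore, $\EE l_n(X)\to0$, $\EE l_n^2(X)\to\lambda^2/V$, and $l_n$ satisfies Lindeberg's condition. In particular $\|\rho_\epsilon\|_2=1+o(n^{-1/2})$, so the display remains true when $\rho_\epsilon$ is normalized and $l_n$ is centered. These are the only facts used in the standard expansion of the log-likelihood ratio (van der Vaart, 1998, proof of Theorem 7.2), which gives
\[
\log\frac{dP^n_{n,\lambda}}{dP^n_{n,0}}=\frac1{\sqrt n}\sum_{i=1}^n\{l_n(X_i)-\EE l_n(X)\}-\frac{\lambda^2}{2V}+\op(1).
\]
Since $k^{-1/2}(K-k)\int\psi\nu=\op(1)$, relation \eqref{AL} shows that the first term on the right equals $(\lambda/V)\sqrt k(\wh\gamma-\gamma)+\op(1)$.

The family is thus locally asymptotically normal with information $1/V$. The stated inequality is the H\'ajek--Le Cam minimax bound for such a family (van der Vaart and Wellner, 1996, Theorem 3.11.5). By Le Cam's third lemma, $\sqrt k(\wh\gamma-\gamma_{n,\lambda})\tod\mathcal N(0,V)$ under each $P^n_{n,\lambda}$, which gives equality. The argument for $\wh\gamma^\circ$ is the same.\hfill$\square$

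\subsection{Proof of Corollary \ref{C1}}

Let $d:=\alpha/s$. Then $d\to0$ and $\log(1/d)=\op(\sqrt k)$. Lemma \ref{L2}, together with $q_\gamma(d)\le C\dot q_\gamma(d)$, gives
\[
Q(\alpha)=u+\sigma q_\gamma(d)+\Op(\sigma\omega_n\dot q_\gamma(d)).
\]
We have $\dot q_\gamma=\partial q_\gamma/\partial\gamma$ and $|\log(\dot q_{\gamma'}(d)/\dot q_\gamma(d))|\le|\gamma'-\gamma|\log(1/d)$. Also, as $d\to0$,
\[
d^{-\gamma}/\dot q_\gamma(d)\to0,\qquad q_\gamma(d)/\dot q_\gamma(d)\to\max(-\gamma,0).
\]
By \eqref{shat}, replacing $\wh s$ by $s$ changes $\wh Q(\alpha)$ by $\Op(\sigma k^{-1/2}d^{-\gamma})$, and $\wh\sigma\dot q_{\wh\gamma}(\alpha/\wh s)\sim\sigma\dot q_\gamma(d)$ in probability. The mean value theorem shows that the statistic of the corollary equals
\[
\sqrt k\,\{\wh\gamma-\gamma+\max(-\gamma,0)\log(\wh\sigma/\sigma)\}+\op(1).
\]
We conclude by \eqref{AL}. For $\gamma<0$, the variance is \eqref{W} if $\eta+2\gamma>0$, and it is zero by \eqref{psi} otherwise.\hfill$\square$\medskip

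\noindent\textbf{Concluding notes}\medskip

\noindent Neither heavy tails nor the ordering $\gamma_1<\gamma_2$ is needed for inference on randomly truncated extremes. The attainable accuracy depends on the truncation only through the profile $g$.\medskip

\noindent Some questions remain. At $\gamma=-1$ we obtain the minimax rate but no limit law. The efficient variances are derived under \eqref{rv}, for thresholds at which the bias is negligible. Finally, the constants in the adaptive rule and in the starting value were chosen to keep the proofs short. We have not calibrated them by simulation.

\section{\textbf{Appendix}}

\begin{lemma}\label{L1}
There is an absolute constant $C$ such that, for all $\gamma,\gamma'\in\mathbb R$ and $\kappa,\kappa'\in[-1/2,3]$,
\[
|\gamma-\gamma'|+|1+\gamma|\,|\kappa-\kappa'|\le C\,|\Phi(\gamma,\kappa)-\Phi(\gamma',\kappa')|.
\]
\end{lemma}

\begin{proof}
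Let $\epsilon$ be the norm on the right, and put
\[
\Xi(x):=(1+\gamma')\log(x+\kappa')-(1+\gamma)\log(x+\kappa).
\]
The three spacings that enter $\Phi(\gamma,\kappa)$ are $\int_{2j-1}^{2j}(x+\kappa)^{-1-\gamma}dx$, $j=1,2,3$. By the mean value theorem, their ratios to those of $\Phi(\gamma',\kappa')$ equal $e^{\Xi(x_j)}$, for some $x_j\in[2j-1,2j]$. Hence $|\Xi(x_{j+1})-\Xi(x_j)|\le\epsilon$ and $x_{j+1}-x_j\ge1$, for $j=1,2$.

Now $\Xi'=\ell/\Pi$, where $\Pi(x):=(x+\kappa)(x+\kappa')$ is increasing on $[1,6]$ with values in $[1/4,81]$, and
\[
\ell(x):=(\gamma'-\gamma)(x+\kappa)+(1+\gamma)(\kappa-\kappa').
\]
Let $y_j$ be the barycenter of $dx/\Pi(x)$ on $[x_j,x_{j+1}]$. Since $\ell$ is affine, $|\ell(y_j)|\le81\epsilon$. Since $1/\Pi$ is decreasing, $y_1\le(x_1+x_2)/2\le y_2-1/2$. Both coefficients $\gamma'-\gamma$ and $(1+\gamma)(\kappa-\kappa')$ are therefore $O(\epsilon)$.
\end{proof}

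\begin{lemma}\label{L2}
Let $\Fb(u)=s$ and $\bar\omega>\omega(s)$. There is $a>0$ such that the following holds for $0<d\le1/2$, with constants depending only on $\gamma$.

\noindent$(i)$ If $\bar\omega\log(e/d)\le c$, then $|Q(sd)-u-aq_\gamma(d)|\le Ca\bar\omega\,\dot q_\gamma(d)$.

\noindent$(ii)$ If $\bar\omega\log^2(e/d)\le c$, there is $\sigma$ with $|\sigma/a-1|\le C\bar\omega$ such that
\[
Q(st)=u+\sigma q_\gamma(z(t)),\qquad|z(t)/t-1|\le C\bar\omega\log^2(e/t),\qquad d\le t<1.
\]
\end{lemma}

\begin{proof}
We use the identity $q_\gamma(t/t')=t'^{\gamma}\{q_\gamma(t)-q_\gamma(t')\}$. By the definition of $\omega$, for each $j\ge0$ there are $a_j>0$ and $b_j$ with
\[
|Q(st)-b_j-a_jq_\gamma(t)|\le a_j\bar\omega\,2^{j\gamma},\qquad2^{-j}/20\le t\le2^{-j}.
\]
Evaluating $Q(s2^{-j-2})-Q(s2^{-j-1})$ by the $j$-th and the $(j+1)$-th of these bounds gives $a_{j+1}/a_j=1+O(\bar\omega)$. Put $a:=a_0$. As long as $j\bar\omega\le1$, we have $a_j/a=1+O(j\bar\omega)$. So the function $D(t):=Q(st)/a-q_\gamma(t)$ oscillates by at most $C\bar\omega(1+j)2^{j\gamma}$ on $[2^{-j-1},2^{-j}]$. Also $|u-Q(s)|\le2a\bar\omega$, because $Q(s)\le u\le Q(st)$ for all $t<1$. The integral of $x^{-\gamma-1}\log(1/x)$ over $[2^{-j-1},2^{-j}]$ is of exact order $(1+j)2^{j\gamma}$. Summing the oscillations therefore proves $(i)$.

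For $(ii)$, let $b:=aD(1)$ if $\gamma\ge0$ and $b:=aD(d)$ if $\gamma<0$. Summing the oscillations from the corresponding end of $[d,1]$ gives
\[
|(Q(st)-b)/a-q_\gamma(t)|\le C\bar\omega\,t^{-\gamma}\log^2(e/t).
\]
Since $tq_\gamma'(t)=-t^{-\gamma}$, we can write $Q(st)=b+aq_\gamma(te^{r(t)})$, with $|r(t)|\le C\bar\omega\log^2(e/t)$. Likewise $u=b+aq_\gamma(e^{r_0})$, with $|r_0|\le C\bar\omega$. It suffices to take $\sigma:=ae^{-\gamma r_0}$ and $z(t):=te^{r(t)-r_0}$.
\end{proof}

\section*{\textbf{References}}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}\small

\item Beirlant, J., Fraga Alves, I. and Reynkens, T. (2017). Fitting tails affected by truncation. \emph{Electron. J. Stat.} \textbf{11}, 2026--2065.

\item Benchaira, S., Meraghni, D. and Necir, A. (2015). On the estimation of the extreme value index for randomly right-truncated data and application. arXiv:1502.08012.

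\item Benchaira, S., Meraghni, D. and Necir, A. (2016a). Tail product-limit process for truncated data with application to extreme value index estimation. \emph{Extremes} \textbf{19}, 219--251. arXiv:1507.01548.

\item Benchaira, S., Meraghni, D. and Necir, A. (2016b). Kernel estimation of the tail index of a right-truncated Pareto-type distribution. \emph{Statist. Probab. Lett.} \textbf{119}, 186--193.

\item Boucheron, S. and Thomas, M. (2015). Tail index estimation, concentration and adaptivity. \emph{Electron. J. Stat.} \textbf{9}, 2751--2792.

\item Carpentier, A. and Kim, A.K.H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. \emph{Statist. Sinica} \textbf{25}, 1133--1144.

\item Drees, H. (1998). Optimal rates of convergence for estimates of the extreme value index. \emph{Ann. Statist.} \textbf{26}, 434--448.

\item Efron, B. and Petrosian, V. (1992). A simple test of independence for truncated data with applications to redshift surveys. \emph{Astrophys. J.} \textbf{399}, 345--352.

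\item Einmahl, J.H.J., Fils-Villetard, A. and Guillou, A. (2008). Statistics of extremes under random censoring. \emph{Bernoulli} \textbf{14}, 207--227.

\item Gardes, L. and Stupfler, G. (2015). Estimating extreme quantiles under random truncation. \emph{TEST} \textbf{24}, 207--227.

\item Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} \textbf{39}, 1608--1632.

\item de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.

\item Hall, P. and Welsh, A.H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.} \textbf{12}, 1079--1084.

\item Haouas, N., Necir, A. and Brahimi, B. (2019). Estimating the second-order parameter of regular variation and bias reduction in tail index estimation under random truncation. \emph{J. Stat. Theory Pract.} \textbf{13}. arXiv:1610.00094.

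\item Lynden-Bell, D. (1971). A method of allowing for known observational selection in small samples applied to 3CR quasars. \emph{Mon. Not. R. Astron. Soc.} \textbf{155}, 95--118.

\item Mancer, S., Necir, A. and Benchaira, S. (2024). Semiparametric tail-index estimation for randomly right-truncated heavy-tailed data. \emph{Arab J. Math. Sci.} arXiv:2106.01004.

\item Pickands, J. (1975). Statistical inference using extreme order statistics. \emph{Ann. Statist.} \textbf{3}, 119--131.

\item Smith, R.L. (1987). Estimating tails of probability distributions. \emph{Ann. Statist.} \textbf{15}, 1174--1207.

\item van der Vaart, A.W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\item van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\item Worms, J. and Worms, R. (2016). A Lynden-Bell integral estimator for extremes of randomly truncated data. \emph{Statist. Probab. Lett.} \textbf{109}, 106--117.

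\end{list}

\end{document}
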